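\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Optimal angular regularity for the paraboloid]{Optimal angular regularity and endpoint adjoint restriction estimates for the paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents, boundary cases included, for which the adjoint restriction estimate of Miao, Zhang and Zheng with angular derivatives holds on a dyadic piece of the paraboloid. The range is strictly larger than that of the restriction conjecture, and the angular integrability may differ from the radial one. At the critical exponent $q=2(n+1)/n$ we prove local strong and weak type estimates with the optimal powers of the logarithm, under arbitrarily small angular regularity. For angular integrability at most $2$ the proofs use only published results; above $2$ they use the recently announced solution of the restriction conjecture. As an application we obtain endpoint Strichartz estimates with optimal angular regularity.
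\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, and let $d\sigma$ be the measure on the paraboloid $\{(\tau,\xi)\in\R\times\R^n:\tau=|\xi|^2\}$ that projects to Lebesgue measure on $\R^n$. We regard a function on the paraboloid as a function of $\xi$ and write
\[
Ef(t,x)=(fd\sigma)^\vee(t,x)=\int_{\R^n}e^{2\pi i(x\cdot\xi+t|\xi|^2)}f(\xi)\,d\xi .
\]
Stein's restriction conjecture says that, for $f$ supported in a fixed ball,
\begin{equation}\label{res}
\|Ef\|_{L^q(\R\times\R^n)}\le C\|f\|_{L^p(\R^n)}
\end{equation}
holds exactly when
\begin{equation}\label{range}
q>q_c:=\frac{2(n+1)}n\qquad\text{and}\qquad\frac{n+2}q\le\frac n{p'} .
\end{equation}
The analogue for $n=1$ is due to Fefferman \cite{Fef} and Zygmund \cite{Zyg}. For $n\ge2$, the Stein--Tomas range $q\ge2(n+2)/n$ was enlarged by many authors, among them Tao \cite{Tao}, Bourgain--Guth \cite{BG} and Wang--Wu \cite{WW}. In October 2026, OpenAI \cite{OAI} released a proof of the local smoothing conjecture for the wave equation, which gives \eqref{res} for $p=q>q_c$ in every dimension; see also \cite{XW1,XW2}. Chung \cite{Chung} deduced from it the full conjectured range for the sphere.

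A second line of work assumes symmetry or angular regularity. Put $\xi=\rho\omega$ with $\omega\in\Sph$, and let $\Lambda=(1-\Delta_\omega)^{1/2}$, where $\Delta_\omega$ is the Laplace--Beltrami operator. Shao \cite{Shao} proved the conjecture for radial $f$. For radial $f$ supported where $|\xi|\sim1$, he obtained the larger range $q>q_c$, $q\ge p'$, $1/p+(2n+1)/q<n$. Miao, Zhang and Zheng \cite{MZZ} removed the symmetry at the cost of angular derivatives. They proved
\begin{equation}\label{mzz}
\|Ef\|_{L^q(\R\times\R^n)}\le C\|\Lambda^sf\|_{L^p(\R^n)}
\end{equation}
throughout \eqref{range}, with an exponent $s$ that tends to $\frac{3n-2}{2(n+1)}$ as $q\downarrow q_c$. For $p=2$, estimates outside \eqref{range} were obtained by Guo--Wang \cite{GW}, Cho--Lee \cite{CL}, Guo \cite{Guo} and Schippa \cite{Sch}. Cho--Guo--Lee \cite{CGL} treated data with regularity in all directions.

In view of \cite{OAI}, no derivative is needed in \eqref{mzz} inside the range \eqref{range}. Two questions remain. How far beyond \eqref{range} does \eqref{mzz} hold, and with which $s$? And what is true at $q=q_c$, where \eqref{res} fails for every $p$? This paper addresses both.

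To state the results, write $f_\rho(\omega)=f(\rho\omega)$, $B_R=\{x\in\R^n:|x|\le R\}$ and
\[
\|f\|_{L^p_\rho L^a_\omega}=\Big(\int_0^\infty\|f_\rho\|_{L^a(\Sph)}^p\,\rho^{n-1}d\rho\Big)^{1/p}.
\]
For $a=p$ this is the norm of $L^p(\R^n)$. Set
\[
s_0=s_0(p,a,q)=\frac{n+2}q+\frac1p+\frac{n-1}a-n,\qquad
\kappa=\kappa(p,q)=\frac{2n+1}q+\frac1p-n .
\]
All functions $f$ below are integrable.

\begin{theorem}\label{thm1}
Let $n\ge2$, $1<p<q<\infty$ and $\min\{p,2\}\le a<q$.

$\bullet$ Let $s\in\R$. The estimate
\begin{equation}\label{main}
\|Ef\|_{L^q(\R\times\R^n)}\le C\|\Lambda^sf\|_{L^p_\rho L^a_\omega}
\end{equation}
holds for all $f$ supported in $\{1\le|\xi|\le2\}$ if and only if $s\ge\max\{0,s_0\}$ and
\begin{equation}\label{cond}
\frac1p+\frac1q\le1,\qquad\frac1p+\frac{2n+1}q\le n,\qquad\text{with at most one equality.}
\end{equation}

$\bullet$ If \eqref{cond} holds and $s_0\ge0$, then without any support condition
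\begin{equation}\label{global}
\|Ef\|_{L^q(\R\times\R^n)}\le C\big\||\xi|^{\frac n{p'}-\frac{n+2}q}\Lambda^{s_0}f\big\|_{L^p_\rho L^a_\omega}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge2$, $q=q_c$, $2\le a\le q$ and $s>(n-1)(\frac1a-\frac1q)$; thus any $s>0$ is allowed when $a=q$. Let $f$ be supported in $\{|\xi|\le2\}$, with $\Lambda^sf\in L^q_\rho L^a_\omega$. Then for $R\ge2$,
\begin{align}
\|Ef\|_{L^{q}(\R\times B_R)}&\le C(\log R)^{\frac n{2(n+1)}}\|\Lambda^sf\|_{L^q_\rho L^a_\omega},\label{strong}\\
\|Ef\|_{L^{q,\infty}(\R\times B_R)}&\le C(\log R)^{\frac1{2(n+1)}}\|\Lambda^sf\|_{L^q_\rho L^a_\omega}.\label{weak}
\end{align}
Both powers of the logarithm are optimal, even for bounded radial $f$. Moreover,
\begin{equation}\label{limit}
\lim_{R\to\infty}\frac1{\log R}\int_{\R\times B_R}|Ef|^q\,dt\,dx=\int_{\R^n}|f|^q\,d\xi .
\end{equation}
\end{theorem}

\begin{remark}
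For $a\le2$, the proofs of both theorems use only published results. For $a>2$ they use the restriction theorem of the preprint \cite{OAI}. For $a>\max\{p,2\}$ they also use the preprint \cite{Chung}. These inputs are stated in Section 2.3, and we do not reprove them.
\end{remark}

\begin{remark}
Take $a=p<q$. On a dyadic piece, \eqref{mzz} then holds if and only if \eqref{cond} holds and $s\ge\max\{0,\frac{n+2}q-\frac n{p'}\}$. So Shao's radial range, together with the boundary line $\kappa=0$, is valid for all functions with this regularity.

On the line $\frac{n+2}q=\frac n{p'}$ the weight in \eqref{global} disappears, and $s_0=(n-1)(\frac1a-\frac1p)$. The choice $a=p$ is the restriction conjecture. The choice $a=2\le p$ does not depend on \cite{OAI}; it lowers the limiting exponent of \cite{MZZ} from $\frac{3n-2}{2(n+1)}$ to $\frac{n-1}{2(n+1)}$, in a weaker angular norm.
\end{remark}

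\begin{remark}\label{remnew}
When $a\ge p$ and $\kappa<0$, estimate \eqref{main} can be derived from the restriction theorems for the paraboloid and the sphere by interpolation and Sobolev embedding. On the line $\kappa=0$ this route is closed: it would require \eqref{main} with $a=q$ and $s=0$, which is false (Section 5.3). To our knowledge, the following are new:
\begin{itemize}
\item the line $\kappa=0$, which was known for $p=a=2$ and $n\ge3$ \cite{Guo,Sch};
\item the case $a<p$ with $\frac{n+2}q<\frac n{p'}$;
\item Theorem \ref{thm2}.
\end{itemize}
For comparison, the critical wave estimate \cite[Theorem 1.2]{OAI} in $n+1$ space dimensions loses $(\log N)^{2/q_c}$ at frequency $N$, whereas the power in \eqref{strong} is $1/q_c$. We do not know whether Theorem \ref{thm2} holds with $a=q$ and $s=0$.
\end{remark}

Theorem \ref{thm1} has the following consequence for the Schr\"odinger equation.

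\begin{corollary}\label{cor}
Let $n\ge2$, $\frac{4n+2}{2n-1}\le q\le\frac{2(n+2)}n$ and $s=\frac{n+2}q-\frac n2$. Then
\[
\|e^{it\Delta}u_0\|_{L^q(\R\times\R^n)}\le C\big\||\nabla|^{-s}\Lambda^su_0\big\|_{L^2(\R^n)} .
\]
\end{corollary}

For $n\ge3$ this is in \cite{Sch}. For $n=2$, that paper requires $q>10/3$ and strictly more than $s$ angular derivatives.

Our strategy is to split $f$, on the region $|x|\sim R$, at angular frequency $(R\rho)^{1/2}$. Above this frequency, angular regularity pays exactly for the growth of a local restriction estimate that has no $R^\epsilon$ loss. Below it, the problem reduces to the parabola, as in Shao's radial argument \cite{Shao}. The threshold appears in \cite{MZZ}, where it is noted that the Bessel function $J_\nu(r)$ has its simple asymptotic form for $r\gg\nu^2$. We prove a version of this fact for operators on $L^q(\Sph)$, which avoids the Sobolev embedding from $L^2(\Sph)$ used there. The local estimate adapts the bilinear method of Tao--Vargas--Vega \cite{TVV}, in the form given by B\'egout--Vargas \cite{BV}, to mixed norms.

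Section 2 contains notation, facts on spherical harmonics and the results we quote. In Section 3 we deduce Theorem \ref{thm1} from Proposition \ref{local}, which is proved in Section 4. Theorem \ref{thm2} is proved in Section 5, and Corollary \ref{cor} in Section 6.

\section{Preliminaries}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on $n$ and the exponents. Sums over $R$ run over $2^{\mathbb Z}$, and $A_R=\{R/2<|x|\le R\}$. For a function $g$ on $\Sph$ we abbreviate $\|g\|_b=\|g\|_{L^b(\Sph)}$ and put $(gd\omega)^\vee(x)=\int e^{2\pi ix\cdot\omega}g(\omega)\,d\omega$. Interpolation means the complex method, which is compatible with mixed norms and power weights \cite[Chapter 5]{BL}.

\subsection{Spherical harmonics and stationary phase}
A function on $\Sph$ has \emph{degree at most $K$} if it is a sum of spherical harmonics of degrees $k\le K$. Fix a smooth function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $K\ge1$, let $\Pi_K$ multiply the harmonics of degree $k$ by $\chi(k/K)$. For $K<1$, let $\Pi_K=0$. Put $Q_N=\Pi_N-\Pi_{N/2}$ for $N=1,2,4,\dots$.

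We use the following standard facts; see \cite{DX}. The operators $\Pi_K$ are uniformly bounded on every $L^b$. If $h$ has degree at most $K\ge1$ and $a\le q$, then
\begin{equation}\label{nik}
\|h\|_q\lesssim K^{(n-1)(\frac1a-\frac1q)}\|h\|_a .
\end{equation}
For $1<a<\infty$ and $q\ge\max\{a,2\}$, the Littlewood--Paley inequality gives
\begin{equation}\label{LP}
\sum_N\big(N^s\|Q_Ng\|_a\big)^q\lesssim\|\Lambda^sg\|_a^q .
\end{equation}
Finally, $\|g\|_q\lesssim\|\Lambda^sg\|_a$ if $1<a\le q<\infty$ and $s\ge(n-1)(\frac1a-\frac1q)$.

\begin{lemma}\label{besov}
Let $1<a<q<\infty$, $q\ge2$, $s>0$ and $\mu=s-(n-1)(\frac1a-\frac1q)$. Let $K$ run over a two-sided geometric sequence of ratio $\sqrt2$. Then
\[
\sum_K\big(K^s\|g-\Pi_Kg\|_a\big)^q\lesssim\|\Lambda^sg\|_a^q .
\]
If $\mu<0$, then also $\sum_K(K^\mu\|\Pi_Kg\|_q)^q\lesssim\|\Lambda^sg\|_a^q$.
\end{lemma}

\begin{proof}
Put $c_N=N^s\|Q_Ng\|_a$. By the supports of the multipliers and \eqref{nik},
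\[
K^s\|g-\Pi_Kg\|_a\lesssim\sum_{N\ge K/2}(K/N)^sc_N,\qquad K^\mu\|\Pi_Kg\|_q\lesssim\sum_{N\le4K}(K/N)^\mu c_N .
\]
Now apply Schur's test and \eqref{LP}.
\end{proof}

\begin{lemma}\label{phase}
There are linear operators $U_\pm$ and $V_\pm(\lambda)$ with the following property. If $h$ has degree at most $K\ge1$ and $\lambda\ge K^2/8$, then for $\theta\in\Sph$
\[
(hd\omega)^\vee(\lambda\theta)=\lambda^{-\frac{n-1}2}\sum_\pm e^{\pm2\pi i\lambda}\Big(U_\pm h(\theta)-\int_\lambda^\infty V_\pm(\lambda')h(\theta)\frac{d\lambda'}{\lambda'}\Big),
\]
and for $1\le b\le\infty$
\[
\|U_\pm h\|_b\lesssim\|h\|_b,\qquad\|V_\pm(\lambda)h\|_b\lesssim K\lambda^{-1/2}\|h\|_b .
\]
\end{lemma}

\begin{proof}
Let $M_\phi h(\theta)=\int h(\theta\cos\phi+v\sin\phi)\,dv$, integrated over the unit vectors $v\perp\theta$ (with counting measure if $n=2$). Then
\[
(hd\omega)^\vee(\lambda\theta)=\int_0^\pi e^{2\pi i\lambda\cos\phi}(\sin\phi)^{n-2}M_\phi h(\theta)\,d\phi .
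\]
By rotation invariance, $\|M_\phi h\|_b\lesssim\|h\|_b$. Also, $\phi\mapsto M_\phi h$ is an $L^b$-valued trigonometric polynomial of degree at most $K$. Bernstein's inequality therefore gives $\|\partial_\phi^jM_\phi h\|_b\lesssim K^j\|h\|_b$.

Split the integral smoothly into parts supported in $[0,2\pi/3]$ and $[\pi/3,\pi]$. The second is treated like the first after $\phi\mapsto\pi-\phi$, and gives the term with the minus sign. In the first, substitute $y=2\sin(\phi/2)$ and then $u=\lambda^{1/2}y$. It becomes $\lambda^{-(n-1)/2}e^{2\pi i\lambda}I(\lambda)$, where
\[
I(\lambda)=\int_0^\infty e^{-\pi iu^2}u^{n-2}W(\lambda^{-1/2}u)\,du .
\]
Here $W:[0,\infty)\to L^b$ is smooth, compactly supported and linear in $h$, with $\|W^{(j)}\|_b\lesssim K^j\|h\|_b$. Differentiating,
\[
\lambda I'(\lambda)=-\tfrac12\lambda^{-1/2}\int_0^\infty e^{-\pi iu^2}u^{n-1}W'(\lambda^{-1/2}u)\,du .
\]
For a smooth compactly supported $Z:[0,\infty)\to L^b$ and an integer $m\ge0$,
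\[
\Big\|\int_0^\infty e^{-\pi iu^2}u^mZ(u)\,du\Big\|_b\lesssim_m\max_{j\le m+2}\sup_u\|Z^{(j)}(u)\|_b .
\]
To see this, cut smoothly at $u\sim1$ and integrate by parts $m+2$ times in the outer part. Since $K\lambda^{-1/2}\lesssim1$, we obtain $\|I(\lambda)\|_b\lesssim\|h\|_b$ and $\|\lambda I'(\lambda)\|_b\lesssim K\lambda^{-1/2}\|h\|_b$. Hence $I(\infty)$ exists, and we take $U_+h=I(\infty)$ and $V_+(\lambda)h=\lambda I'(\lambda)$.
\end{proof}

\subsection{Known restriction estimates}
We use the following results.
\begin{itemize}
\item[(A)] Estimate \eqref{res} holds without support condition when $\frac{n+2}q=\frac n{p'}$ and $1\le p\le2$ \cite{Stein,Str}. For $n=1$ it holds on this line for $1\le p<4$ \cite{Zyg}.
\item[(B)] If $f_1,f_2$ are supported in unit cubes at distance $\sim1$ from each other and $q>\frac{2(n+3)}{n+1}$, then $\|Ef_1Ef_2\|_{L^{q/2}}\lesssim\|f_1\|_{L^2}\|f_2\|_{L^2}$ \cite{Tao}.
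\item[(C)] If $f$ is supported in a unit cube and $q>q_c$, then $\|Ef\|_{L^q}\lesssim\|f\|_{L^q}$ \cite{OAI}; see also \cite[Section 1.1]{XW1}.
\item[(D)] If $\frac{n+1}q=\frac{n-1}{a'}$ and $q>\frac{2n}{n-1}$, then $\|(gd\omega)^\vee\|_{L^q(\R^n)}\lesssim\|g\|_a$. This is the Stein--Tomas theorem \cite{Stein} for $a\le2$. In general it is due to Zygmund \cite{Zyg} for $n=2$ and to Chung \cite{Chung} for $n\ge3$.
\end{itemize}
By Galilean invariance, the constants in (B) and (C) do not depend on the position of the cubes. Plancherel's theorem in $t$ and the trace inequality $\|(gd\omega)^\vee\|_{L^2(B_R)}\lesssim R^{1/2}\|g\|_2$ give the classical bound
\begin{equation}\label{L2}
\|Ef\|_{L^2(\R\times B_R)}\lesssim\big\|(R/|\xi|)^{1/2}f\big\|_{L^2(\R^n)},\qquad R>0 .
\end{equation}

\section{Proof of Theorem \ref{thm1}}

For fixed $q$ and a function $\varphi$ on $(0,\infty)$, put
\[
\|\varphi\|_{X_p}=\Big(\int_0^\infty\big|\rho^{\,n-\frac{n+2}q}\varphi(\rho)\big|^p\frac{d\rho}\rho\Big)^{1/p}.
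\]
The theorem rests on two localized estimates, whose proofs are given in Section 4.

\begin{proposition}\label{local}
Let $q'\le p<q<\infty$ and $R>0$.

$\bullet$ If $\min\{p,2\}\le a<q$ and $s_0\ge0$, then
\begin{equation}\label{near}
\|Ef\|_{L^q(\R\times B_R)}\lesssim\big\|(R\rho)^{s_0/2}\|f_\rho\|_a\big\|_{X_p}.
\end{equation}

$\bullet$ Let $3/q\ge1/p'$. Suppose that $f_\rho$ vanishes when $R\rho<1$ and has degree at most $(R\rho)^{1/2}$ otherwise. Then
\begin{equation}\label{far}
\|Ef\|_{L^q(\R\times A_R)}\lesssim\big\|(R\rho)^{\kappa/2}\|f_\rho\|_q\big\|_{X_p}.
\end{equation}
\end{proposition}

\subsection{Sufficiency}
We first prove \eqref{global}. If $s_0=0$, let $R\to\infty$ in \eqref{near}. Suppose now that $s_0>0$. Put $G(\rho)=\rho^{\,n-(n+2)/q}\|\Lambda^{s_0}f_\rho\|_a$. The norm on the right of \eqref{global} equals $(\int G^p\,d\rho/\rho)^{1/p}$, and we normalize it to be $1$.

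Define $f^R(\rho\omega)=\Pi_{\sqrt{R\rho}}f_\rho(\omega)$. It suffices to bound
\[
\Sigma_1=\sum_R\|E(f-f^R)\|_{L^q(\R\times A_R)}^q\quad\text{and}\quad\Sigma_2=\sum_R\|Ef^R\|_{L^q(\R\times A_R)}^q .
\]
By \eqref{near}, Minkowski's inequality ($p<q$) and Lemma \ref{besov} with $K=\sqrt{R\rho}$,
\[
\Sigma_1^{1/q}\lesssim\Big\|\Big(\sum_R\big[(R\rho)^{s_0/2}\|f_\rho-\Pi_{\sqrt{R\rho}}f_\rho\|_a\big]^q\Big)^{1/q}\Big\|_{X_p}\lesssim1 .
\]
For $\Sigma_2$ we note the identities
\begin{equation}\label{ident}
s_0=\kappa+(n-1)\Big(\frac1a-\frac1q\Big)=\Big(\frac3q-\frac1{p'}\Big)+(n-1)\Big(\frac1a+\frac1q-1\Big).
\end{equation}
Since $a\ge q'$ and $s_0>0$, we have $3/q>1/p'$. Thus \eqref{far} applies to $f^R$.

\smallskip
$\bullet$ Case 1: $\kappa<0$. We argue as for $\Sigma_1$, using \eqref{far} and the second part of Lemma \ref{besov}, in which $\mu=\kappa$. This gives $\Sigma_2\lesssim1$.

\smallskip
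$\bullet$ Case 2: $\kappa=0$. By \eqref{ident} and Sobolev embedding,
\[
\rho^{\,n-(n+2)/q}\|(f^R)_\rho\|_q\lesssim G(\rho).
\]
To sum in $R$ we use the Marcinkiewicz splitting. By \eqref{cond}, $q'<p<q$. We may therefore choose $p_0<p<p_1$ so close to $p$ that \eqref{far} is valid for both $(p_0,q)$ and $(p_1,q)$. Note that $\kappa(p_i,q)=1/p_i-1/p$.

Let $D_{R,0}=\{\rho:(R\rho)^{1/2}<G(\rho)^p\}$, and let $D_{R,1}$ be its complement. Put $f^{R,i}=\one_{D_{R,i}}(|\xi|)f^R$. For $i=0,1$, estimate \eqref{far} gives
\[
\sum_R\|Ef^{R,i}\|_{L^q(\R\times A_R)}^{p_i}\lesssim\int_0^\infty G^{p_i}\sum_{R:\,\rho\in D_{R,i}}(R\rho)^{\frac12(1-\frac{p_i}p)}\frac{d\rho}\rho\lesssim\int_0^\infty G^{p}\frac{d\rho}\rho=1 .
\]
Indeed, in both cases the inner sum is a geometric series bounded by $CG^{p-p_i}$. Since $p_i<q$, it follows that $\Sigma_2\lesssim1$. This proves \eqref{global}.

\smallskip
If $s_0\ge0$, then \eqref{main} follows for all $s\ge s_0$. If $s_0<0$, first decrease $a$ to $\min\{p,2\}$, and then decrease $p$ to $q'$ while keeping $a=\min\{p,2\}$. Since $s_0(q',q',q)=2/q>0$, we meet a pair of exponents with $s_0=0$. There $\kappa<0$ by \eqref{ident}, so \eqref{global} applies. H\"older's inequality then gives \eqref{main} for the original exponents and all $s\ge0$.

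\subsection{Necessity}
Assume \eqref{main}. Apart from the first, the examples below are the standard ones; compare \cite{Shao,Sch}.

\smallskip
(i) \emph{$s\ge0$.} Multiplying a smooth $f\ne0$ by $e^{2\pi iy\cdot\xi}$ only translates $Ef$. As $|y|\to\infty$, the restriction of the product to each sphere tends weakly to $0$. If $s<0$, then $\Lambda^s$ is compact on $L^a(\Sph)$, so the right side of \eqref{main} tends to $0$ by dominated convergence. This is impossible.

\smallskip
(ii) \emph{$s\ge s_0$.} Let $f=\one_{[1,1+\delta]}(\rho)h(\omega)$, where $h\ge0$ is a smooth bump on a cap of radius $\delta$. Then $|Ef|\gtrsim\delta^n$ on a tube of measure $\sim\delta^{-n-2}$. The right side of \eqref{main} is $O(\delta^{1/p+(n-1)/a-s})$. Let $\delta\to0$.

\smallskip
(iii) \emph{$\kappa\le0$.} Let $c>0$ be a small constant and $R=\delta^{-2}$. For $\rho_0\in[1,\frac32]$ and $t_0\in\R$, put
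\begin{equation}\label{packet}
\begin{split}
f&=\one_{[\rho_0,\rho_0+c\delta]}(|\xi|)\,e^{-2\pi it_0|\xi|^2},\\
\mathcal T&=\big\{(t,x):x\in A_R,\ \big|t-t_0+|x|/(2\rho_0)\big|\le c/\delta\big\}.
\end{split}
\end{equation}
Recall that $(d\omega)^\vee(y)=|y|^{-(n-1)/2}\sum_\pm c_\pm e^{\pm2\pi i|y|}+O(|y|^{-(n+1)/2})$, with $c_\pm\ne0$. On $\mathcal T$, the phase $(t-t_0)\rho^2+|x|\rho$ varies by $O(c^2)$ on the support of $f$, while $(t-t_0)\rho^2-|x|\rho$ has derivative of size $R$. Hence, for small $\delta$,
\begin{equation}\label{lower}
|Ef|\gtrsim R^{-\frac{n-1}2}\delta=\delta^n\ \text{ on }\mathcal T,\qquad|\mathcal T|\sim\delta^{-2n-1}.
\end{equation}
Since $\Lambda^sf=f$, we get $\delta^{n-(2n+1)/q}\lesssim\delta^{1/p}$, that is, $\kappa\le0$.

\smallskip
(iv) Let $f=\one_{[1,1+\delta]}(|\xi|)$. As $\delta\to0$,
\[
\delta^{-1}|Ef(t/\delta,x)|\to|(d\omega)^\vee(x)|\,\Big|\int_0^1e^{4\pi itu}du\Big| .
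\]
By Fatou's lemma, $\liminf\delta^{-1/q'}\|Ef\|_{L^q}\gtrsim\|(d\omega)^\vee\|_{L^q(\R^n)}$. Thus $p\ge q'$. If $p=q'$, then $(d\omega)^\vee\in L^q$, so $q>\frac{2n}{n-1}$, which means $\kappa<0$.

\smallskip
This completes the proof of Theorem \ref{thm1}.

\section{Localized restriction estimates}

In this section we prove Proposition \ref{local}. We write
\[
\|f\|_{p,a}=\big\|\rho^{(n-1)/a}\|f_\rho\|_a\big\|_{L^p(d\rho)}.
\]
The inner quantity is the $L^a$ norm of $f$ on the sphere $\{|\xi|=\rho\}$ with its surface measure. We begin with the case $s_0=0$.

\begin{lemma}\label{plane}
Let $q'\le p<q<\infty$, $\min\{p,2\}\le a<q$ and $s_0=0$. Then
\[
\|Ef\|_{L^q(\R\times\R^n)}\lesssim\|f\|_{p,a}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is bounded and compactly supported. The case $a=p\le2$ is (A). Two cases remain.

\smallskip
$\bullet$ Case 1: $2\le a\le p$ and $p>2$. From $s_0=0$ and $p<q$ we get
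\[
2<q<\frac{2(n+2)}n\le4\qquad\text{and}\qquad\frac{n-1}a+\frac{n+3}q<n .
\]
If $a=2$, let $b=2$. Otherwise choose $b\in(2,a)$ with $\frac{n-1}b+\frac{n+3}q<n$. In either case $b\le a$ and $b<p$.

The line $\frac{n-1}b+\frac{n+3}q=n$ passes through the points $(\frac1b,\frac1q)=(\frac12,\frac{n+1}{2(n+3)})$ and $(\frac1{q_c},\frac1{q_c})$. Hence (B) holds with $L^b$ in place of $L^2$. For $b=2$ this is (B) itself. For $b>2$, interpolate (B) with the bilinear estimate given by (C) and H\"older's inequality.

For dyadic cubes $\tau,\tau'\subset\R^n$ of the same side $\ell\in2^{\mathbb Z}$, write $\tau\sim\tau'$ if they are not adjacent but their parents are. Put $f^\tau=f\one_\tau$. Then
\[
(Ef)^2=\sum_{\tau\sim\tau'}Ef^\tau Ef^{\tau'},
\]
and parabolic rescaling gives
\begin{equation}\label{bil}
\|Ef^\tau Ef^{\tau'}\|_{L^{q/2}}\lesssim\ell^{2(\frac n{b'}-\frac{n+2}q)}\|f^\tau\|_{L^b}\|f^{\tau'}\|_{L^b}.
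\end{equation}

Since $|\xi|^2+|\xi'|^2=\frac12|\xi+\xi'|^2+\frac12|\xi-\xi'|^2$, the Fourier transform of $Ef^\tau Ef^{\tau'}$ is supported where
\[
m_{\tau,\tau'}(\zeta,\eta):=\psi_1\Big(\frac{\eta-\eta_0}\ell\Big)\psi_2\Big(\frac{\zeta-|\eta|^2/2}{\ell^2}\Big)=1 .
\]
Here $\eta_0$ is the centre of $\tau+\tau'$, and $\psi_1\in C_c^\infty(\R^n)$, $\psi_2\in C_c^\infty((0,\infty))$ are fixed. These multipliers are affine images of a single test function, so their kernels are uniformly bounded in $L^1$. Their supports have bounded overlap, over all scales together. Thus the map $(u_{\tau,\tau'})\mapsto\sum m_{\tau,\tau'}(D)u_{\tau,\tau'}$ is bounded from $\ell^r(L^r)$ to $L^r$ for $r=1,2$, and hence for $r=q/2$. With \eqref{bil}, this yields
\begin{equation}\label{whit}
\|Ef\|_{L^q}^q\lesssim\sum_\tau\Big(\ell(\tau)^{\frac n{b'}-\frac{n+2}q}\|f^\tau\|_{L^b}\Big)^q .
\end{equation}

Let $F(\rho)$ and $F_\tau(\rho)$ be the $L^a$ norms of $f$ and $f^\tau$ on $\{|\xi|=\rho\}$. This sphere meets $\tau$ in a set of area $O(\ell^{n-1})$, so
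\[
\|f^\tau\|_{L^b}\lesssim\ell^{(n-1)(\frac1b-\frac1a)}\|F_\tau\|_{L^b(d\rho)}.
\]
As $s_0=0$, the total power of $\ell$ inside the bracket in \eqref{whit} becomes $\frac1p-\frac1b$. Each $F_\tau$ is supported in $O(1)$ dyadic intervals $I$ of length $\ell$. For a fixed $I$, Minkowski's inequality ($b\le q$) and $\sum_\tau F_\tau^q\le(\sum_\tau F_\tau^a)^{q/a}=F^q$ give
\[
\sum_{\ell(\tau)=|I|}\|F_\tau\|_{L^b(I)}^q\le\|F\|_{L^b(I)}^q .
\]
Therefore
\[
\|Ef\|_{L^q}^q\lesssim\sum_I\Big(|I|^{\frac1p-\frac1b}\|F\|_{L^b(I)}\Big)^q .
\]
Normalize $\|F\|_{L^p}=\|f\|_{p,a}=1$. On intervals of length $\ell$, split $F$ at height $\ell^{-1/p}$. Use $\ell^b\subset\ell^q$ for the large values and H\"older's inequality for the small ones. The last sum is then bounded by a constant times
\[
\Big(\sum_\ell\ell^{\frac bp-1}\int_{F>\ell^{-1/p}}F^b\Big)^{q/b}+\sum_\ell\ell^{\frac qp-1}\int_{F\le\ell^{-1/p}}F^q .
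\]
Since $b<p<q$, summing the geometric series under the integrals shows that both terms are $O(1)$.

\smallskip
$\bullet$ Case 2: $a>p$. First let $p=q'$. Then $s_0=0$ means $\frac{n+1}q=\frac{n-1}{a'}$, and $a<q$ means $q>\frac{2n}{n-1}$. By the Hausdorff--Young inequality in $t$, Minkowski's inequality and (D),
\[
\|Ef\|_{L^q}\lesssim\Big\|\rho^{\,n-1-\frac1q}\big\|(f_\rho d\omega)^\vee(\rho\,\cdot)\big\|_{L^q(\R^n)}\Big\|_{L^{q'}(d\rho)}\lesssim\|f\|_{q',a}.
\]
In general, the point $(\frac1p,\frac1a,\frac1q)$ lies in the triangle with vertices
\[
P_1=\Big(\frac1{q_c},\frac1{q_c},\frac1{q_c}\Big),\quad P_2=\Big(\frac{n+1}{2n},\frac{n-1}{2n},\frac{n-1}{2n}\Big),\quad P_3=(1,1,0),
\]
and not on the side $P_1P_2$. The estimate is proved on the open sides $P_1P_3$ (where $a=p$) and $P_2P_3$ (where $p=q'$), so it follows by interpolation. If $a\le2$, we interpolate with $a$ fixed, and then only Stein--Tomas estimates are used.
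\end{proof}

\begin{proof}[Proof of \eqref{near}]
Let $P=(\frac1p,\frac1a,\frac1q)$, $P_0=(\frac12,\frac12,\frac12)$ and $z=\frac12-\frac1q>0$. The hypotheses on the exponents read
\[
-z<\tfrac1p-\tfrac12\le z,\qquad-z<\tfrac1a-\tfrac12\le\max\{0,\tfrac1p-\tfrac12\}.
\]
They are invariant under dilations centred at $P_0$, and they imply $s_0\le1-2z$. The function $s_0$ is affine and equals $1$ at $P_0$. Hence $P=s_0P_0+(1-s_0)\bar P$, where $\bar P$ satisfies the same inequalities, has $s_0(\bar P)=0$, and has $\bar z=z/(1-s_0)\le\frac12$.

If $\bar z<\frac12$, Lemma \ref{plane} applies at $\bar P$. If $\bar z=\frac12$, then $\bar P=(1,1,0)$, where the same estimate is trivial. Interpolating with \eqref{L2}, we obtain
\[
\|Ef\|_{L^q(\R\times B_R)}\lesssim\big\|(R/|\xi|)^{s_0/2}f\big\|_{p,a}.
\]
This is \eqref{near}, because $\frac{n-1}a+\frac1p-s_0=n-\frac{n+2}q$. The passage from $P$ to $\bar P$ preserves the order relations among $a$, $p$ and $2$. So (C) is needed only if $a>2$, and \cite{Chung} only if $a>\max\{p,2\}$.
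\end{proof}

For \eqref{far} and for Theorem \ref{thm2}, we need two estimates for the operator
\[
Tg(t,r)=\int_0^\infty e^{2\pi i(t\rho^2+r\rho)}g(\rho)\,d\rho .
\]
Both are variants of classical bounds for the parabola.

\begin{lemma}\label{oneD}
Let $R>0$. If $q'\le p<q<\infty$ and $3/q\ge1/p'$, then
\begin{equation}\label{T1}
\|Tg\|_{L^q(\R\times[-R,R])}\lesssim\big\|(R/\rho)^{\frac12(\frac3q-\frac1{p'})}g\big\|_{L^p}.
\end{equation}
If $g$ is supported in $[0,M]$, then
\begin{equation}\label{T2}
\|Tg\|_{L^4(\R\times[-R,R])}^4\lesssim\log(2+RM)\|g\|_{L^4}^4 .
\end{equation}
\end{lemma}

\begin{proof}
For $p=q=2$, inequality \eqref{T1} follows from Plancherel's theorem in $t$. For $3/q=1/p'$ and $1\le p<4$, it is (A) with $n=1$. Interpolation gives the stated range.

For \eqref{T2}, write $(Tg)^2$ as an integral over $(\rho_1,\rho_2)$ and split it at $|\rho_1-\rho_2|=1/R$. In the off-diagonal part, use the variables $(\rho_1^2+\rho_2^2,\rho_1+\rho_2)$. By Plancherel's theorem and Young's inequality, its squared $L^2(\R^2)$ norm is at most
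\[
C\iint_{|\rho_1-\rho_2|>1/R}\frac{|g(\rho_1)g(\rho_2)|^2}{|\rho_1-\rho_2|}\,d\rho_1d\rho_2\lesssim\log(2+RM)\|g\|_{L^4}^4 .
\]
In the diagonal part, fix $r$ and put $\rho_1+i\rho_2=\sqrt v\,e^{i\alpha}$. By Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in $\alpha$, its squared $L^2_t$ norm is at most
\[
C\iint_{|\rho_1-\rho_2|\le1/R}|g(\rho_1)g(\rho_2)|^2\,d\rho_1d\rho_2\lesssim R^{-1}\|g\|_{L^4}^4 .
\]
Integrating over $|r|\le R$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{far}]
Apply Lemma \ref{phase} to each $f_\rho$, with $K=(R\rho)^{1/2}$ and $\lambda=r\rho$. For $r\theta\in A_R$ we obtain
\begin{equation}\label{rep}
|Ef(t,r\theta)|\lesssim R^{-\frac{n-1}2}\sum_\pm\Big(|Tg^\pm_\theta(t,\pm r)|+\int_{R/2}^\infty|Tg^\pm_{\theta,u}(t,\pm r)|\frac{du}u\Big),
\end{equation}
where
\[
g^\pm_\theta(\rho)=\rho^{\frac{n-1}2}U_\pm f_\rho(\theta),\qquad g^\pm_{\theta,u}(\rho)=\rho^{\frac{n-1}2}V_\pm(u\rho)f_\rho(\theta).
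\]
The $L^q_\theta$ norms of these two functions are bounded by constant multiples of $\rho^{(n-1)/2}\|f_\rho\|_q$ and $(R/u)^{1/2}\rho^{(n-1)/2}\|f_\rho\|_q$, respectively.

Use \eqref{T1} for each fixed $\theta$ and $u$. Then take the $L^q_\theta$ norm, and move it inside the $L^p_\rho$ norm by Minkowski's inequality. This gives
\[
\|Ef\|_{L^q(\R\times A_R)}\lesssim R^{(n-1)(\frac1q-\frac12)}\Big\|(R/\rho)^{\frac12(\frac3q-\frac1{p'})}\rho^{\frac{n-1}2}\|f_\rho\|_q\Big\|_{L^p(d\rho)} .
\]
Collecting the powers of $R$ and $\rho$, we find that the right side equals that of \eqref{far}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In Sections 5.1 and 5.2, $q=q_c=2+2/n$ and $\beta=(n-1)(\frac1a-\frac1q)$. Note that $n-\frac{n+2}q=\frac nq$ and $s_0(q,a,q)=\beta$.

\subsection{The upper bounds}
We work on $\R\times B_{R_0}$, with $R_0\ge2$ dyadic, and put $L=\log R_0$. It suffices to prove \eqref{strong} and \eqref{weak} when all $f_\rho$ have degree at most $K\ge1$, with $K^{\beta+\epsilon}\|f\|_{L^q_\rho L^a_\omega}$ on the right, for every $\epsilon>0$. Indeed, we may then apply this to each $Q_Nf$ and sum, using \eqref{LP}, $s>\beta$ and the fact that $L^{q,\infty}$ is normable.

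On $\R\times A_R$ we split $f$ according as $R|\xi|<K^2$ or $R|\xi|\ge K^2$.

\smallskip
$\bullet$ The part $R|\xi|<K^2$. Choose $p\in(2,q)$ so close to $q$ that
\[
0<\gamma:=s_0(p,\min\{a,p\},q)<\beta+\epsilon .
\]
Let $G(\rho)=\rho^{n/q}\|f_\rho\|_a$. We use \eqref{near}, followed by H\"older's inequality for the measure $(R\rho)^{\gamma p/2}d\rho/\rho$ on $\{R\rho<K^2\}$, which has mass $\sim K^{\gamma p}$. This gives
\begin{align*}
\sum_R\|E(\one_{R|\xi|<K^2}f)\|_{L^q(\R\times A_R)}^q&\lesssim K^{\gamma(q-p)}\sum_R\int_{R\rho<K^2}(R\rho)^{\frac{\gamma p}2}G^q\frac{d\rho}\rho\\
&\lesssim K^{\gamma q}\|f\|_{L^q_\rho L^a_\omega}^q .
\end{align*}
This part therefore costs no logarithm.

\smallskip
$\bullet$ The part $R|\xi|\ge K^2$. For an arbitrary $g$ supported in $\{|\xi|\le2\}$, define
\[
\mathcal F_Rg=\one_{\R\times A_R}E(\one_{R|\xi|\ge K^2}\Pi_{2K}g),\qquad\mathcal F=\sum_{R\le R_0}\mathcal F_R .
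\]
Only the $O(L)$ terms with $R\ge1/2$ can be nonzero. Since $\Pi_{2K}f=f$, the part in question is $\mathcal Ff$. By \eqref{nik}, $\|f\|_{L^q}\lesssim K^\beta\|f\|_{L^q_\rho L^a_\omega}$. It is thus enough to prove
\begin{equation}\label{goal}
\|\mathcal Fg\|_{L^q}\lesssim(L\log2K)^{\frac1q}\|g\|_{L^q},\qquad\|\mathcal Fg\|_{L^{q,\infty}}\lesssim L^{\frac1{nq}}\|g\|_{L^q}.
\end{equation}
Put $Y=\int|g|^4|\xi|^{n-1}d\xi$. We claim that, for $R\le R_0$,
\begin{gather}
\|\mathcal F_Rg\|_{L^2}^2\lesssim R\int|g|^2|\xi|^{-1}d\xi,\qquad R^{n-1}\|\mathcal F_Rg\|_{L^4}^4\lesssim LY,\label{single}\\
\sum_{R\le R_0}R^{n-1}\|\mathcal F_Rg\|_{L^4}^4\lesssim L(\log2K)Y .\label{sum4}
\end{gather}
The $L^2$ bound follows from \eqref{L2}. For the $L^4$ bounds we use \eqref{rep}, which is valid here by Lemma \ref{phase} with degree $2K$.

By \eqref{T2}, Minkowski's inequality and $\|V_\pm(u\rho)\Pi_{2K}g_\rho\|_4\lesssim K(u\rho)^{-1/2}\|g_\rho\|_4$, the integral terms in \eqref{rep} contribute at most
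\[
CL\int_{R|\xi|\ge K^2}K^4(R|\xi|)^{-2}|g|^4|\xi|^{n-1}d\xi
\]
to $R^{n-1}\|\mathcal F_Rg\|_{L^4}^4$. The sum of these quantities over all $R$ is $O(LY)$.

The other terms in \eqref{rep} are $T(\one_{R\rho\ge K^2}h_\theta)$, where $h_\theta(\rho)=\rho^{(n-1)/2}U_\pm\Pi_{2K}g_\rho(\theta)$. The function $h_\theta$ does not depend on $R$, and $\int\|h_\theta\|_{L^4}^4d\theta\lesssim Y$. Thus \eqref{T2} completes the proof of \eqref{single}. For \eqref{sum4}, write
\[
T(\one_{R\rho\ge K^2}h_\theta)=Th_\theta-T(\one_{R\rho<K^2}h_\theta).
\]
For $Th_\theta$, the ranges of $r$ are disjoint, so a single application of \eqref{T2} on $[-R_0,R_0]$ gives $O(LY)$. For the other term, \eqref{T2} with $M=K^2/R$ gives $O(Y\log2K)$ for each of the $O(L)$ values of $R$. This proves the claim.

By \eqref{single}, $\mathcal F$ maps $L^2(|\xi|^{-1}d\xi)$ to $L^2(|x|^{-1}dt\,dx)$ with norm $O(L^{1/2})$. By \eqref{sum4}, it maps $L^4(|\xi|^{n-1}d\xi)$ to $L^4(|x|^{n-1}dt\,dx)$ with norm $O((L\log2K)^{1/4})$. Interpolate with parameter $2/(n+1)$. The exponent becomes $q$ and the weights cancel, which gives the first bound in \eqref{goal}.

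For the second, fix $\alpha>0$ and let $H(\xi)=(L^{1/2}|g(\xi)|/\alpha)^{2/n}$. On $\R\times A_R$, split $g$ according as $R/|\xi|<H$ or $R/|\xi|\ge H$. Apply Chebyshev's inequality, with the $L^2$ bound in \eqref{single} for the first piece and the $L^4$ bound for the second. Summing in $R$, we get
\[
|\{|\mathcal Fg|>\alpha\}|\lesssim\int_{g\ne0}\Big(\frac{|g|^2}{\alpha^2}H+L\frac{|g|^4}{\alpha^4}H^{1-n}\Big)d\xi=2L^{1/n}\alpha^{-q}\int|g|^q\,d\xi .
\]
This proves \eqref{goal}, and with it \eqref{strong} and \eqref{weak}.

\subsection{The limit}
The norm on the right of \eqref{strong} dominates $\|f\|_{L^q}$, and $f$ can be approximated in that norm by functions in $C_c^\infty(\{0<|\xi|<2\})$. By \eqref{strong}, it suffices to prove \eqref{limit} for such functions.

Completing the square gives
\[
|Ef(t,x)|=(2|t|)^{-n/2}|f^t(-x/2t)|,\qquad\widehat{f^t}(y)=e^{-\pi i|y|^2/2t}\hat f(y).
\]
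For $|t|\ge1$ we have $\|f^t-f\|_{L^q}=O(|t|^{-1})$. The times $|t|\le1$ contribute $O(1)$ to the integral in \eqref{limit}. Since $nq/2=n+1$,
\begin{align*}
\int_{\R\times B_R}|Ef|^q&=\int_{|t|\ge1}\frac1{2|t|}\int_{|\xi|\le R/(2|t|)}|f|^q\,d\xi\,dt+O(1)\\
&=(\log R)\int|f|^q\,d\xi+O(1).
\end{align*}
This proves \eqref{limit}. In particular, the power in \eqref{strong} is attained by every nonzero $f$ in the theorem.

\subsection{Besicovitch examples}
The use of Besicovitch sets against endpoint restriction estimates goes back to Beckner--Carbery--Semmes--Soria \cite{BCSS}. We need the following quantitative construction; see Keich \cite{Keich}.

\begin{lemma}\label{keich}
For $J=2^m$ there are affine functions $\ell_j(y)=jy/J+b_j$, $0\le j<J$, such that the union of the strips $\{(y,z):0\le y\le1,\ |z-\ell_j(y)|\le1/J\}$ has area $O(1/m)$.
\end{lemma}

\begin{proof}
Write $j/J=\sum_{i=1}^m\varepsilon_i2^{-i}$ with $\varepsilon_i\in\{0,1\}$, and let $\ell_j(y)=\sum_i\varepsilon_i2^{-i}(y-i/m)$. Suppose that $(k-1)/m\le y\le k/m$. The terms with $i\ge k$ total $O(2^{-k}/m)$, and the sum of the others takes at most $2^{k-1}$ values. So the section of the union at $y$ has length $O(1/m+2^{k-m})$. Integrate in $y$.
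\end{proof}

Suppose that $|Ef_j|\gtrsim\delta^n$ on sets $\mathcal T_j$ with union $\Gamma$, and let $q>2$. Average $\|\sum\pm Ef_j\|_{L^2(\Gamma)}^2$ over all choices of signs, and use $\|u\|_{L^2(\Gamma)}\lesssim|\Gamma|^{1/2-1/q}\|u\|_{L^{q,\infty}(\Gamma)}$. We find $f=\sum\pm f_j$ with
\begin{equation}\label{signs}
\|Ef\|_{L^{q,\infty}(\Gamma)}\gtrsim\delta^n\Big(\sum_j|\mathcal T_j|\Big)^{1/2}|\Gamma|^{\frac1q-\frac12}.
\end{equation}

\emph{Optimality of \eqref{weak}.} Let $\delta=1/J$ and $R=\delta^{-2}$. Define $\rho_j\in[1,\frac43]$ and $t_j$ by
\[
\frac1{2\rho_j}=\frac12-\frac{j\delta}8,\qquad t_j=\frac R{16}(b_j-j\delta).
\]
Let $f_j$ and $\mathcal T_j$ be given by \eqref{packet}, with $(\rho_j,t_j)$ in place of $(\rho_0,t_0)$ and $c\le1/16$. The $f_j$ have disjoint supports. In the coordinates
\[
y=\frac{2|x|}R-1,\qquad z=\frac{16}R\Big(t+\frac{|x|}2\Big),
\]
the set $\mathcal T_j$ lies in the $j$th strip of Lemma \ref{keich}. Hence $|\Gamma|\lesssim R^{n+1}/m$, while $\sum|\mathcal T_j|\sim R^{n+1}$. By \eqref{lower} and \eqref{signs}, there is a radial $f$ with $|f|\le1$ and
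\[
\|Ef\|_{L^{q_c,\infty}(\R\times B_R)}\gtrsim m^{\frac12-\frac1{q_c}}\sim(\log R)^{\frac1{2(n+1)}} .
\]
This completes the proof of Theorem \ref{thm2}.

\smallskip
\emph{Failure of \eqref{main} for $\kappa=0$, $a=q$ and $s=0$.} This was asserted in Remark \ref{remnew}. Let $\delta=J^{-2}$, $\xi_j=\frac32e_1+j\delta e_2$ and $x_j=-2J\delta^{-1}b_je_2$. Put
\[
f_j=\one_{\{|\xi-\xi_j|\le c\delta\}}e^{-2\pi ix_j\cdot\xi},\qquad\mathcal T_j=\{0\le t\le\delta^{-2},\ |x-x_j+2t\xi_j|\le\delta^{-1}\}.
\]
For small $c$ we have $|Ef_j|\gtrsim\delta^n$ on $\mathcal T_j$. Lemma \ref{keich}, applied with $y=\delta^2t$ and $z=-\delta\,(x\cdot e_2)/(2J)$, gives $|\Gamma|\lesssim J\delta^{-n-2}/m$. So \eqref{signs} yields
\[
\|Ef\|_{L^q}\gtrsim m^{\frac12-\frac1q}\delta^n(J\delta^{-n-2})^{1/q}.
\]
On the other hand, all the $f_j$ are supported within $O(\delta)$ of the sphere $|\xi|=\frac32$. Hence $\|f\|_{L^p_\rho L^q_\omega}\lesssim\delta^{1/p}(J\delta^{n-1})^{1/q}$. When $\kappa=0$, the ratio of the two norms is at least a constant times $m^{1/2-1/q}$, which is unbounded.

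\section{Strichartz estimate}

We prove Corollary \ref{cor}. Take $p=a=2$ in Theorem \ref{thm1}. Then $s_0=\frac{n+2}q-\frac n2=s\ge0$, and \eqref{cond} reduces to $q\ge\frac{4n+2}{2n-1}$. We have $e^{it\Delta}u_0(x)=E\hat u_0(-2\pi t,x)$, and $\Lambda$ commutes with the Fourier transform. So \eqref{global} and Plancherel's theorem give
\[
\|e^{it\Delta}u_0\|_{L^q(\R\times\R^n)}\lesssim\big\||\xi|^{-s}\Lambda^s\hat u_0\big\|_{L^2}\sim\big\||\nabla|^{-s}\Lambda^su_0\big\|_{L^2}.
\]
Since $a=2$, this does not depend on \cite{OAI} or \cite{Chung}. By the necessity part of Theorem \ref{thm1}, neither the lower bound on $q$ nor the number of angular derivatives can be improved.

\begin{thebibliography}{99}
\bibitem{BCSS} W. Beckner, A. Carbery, S. Semmes and F. Soria, \emph{A note on restriction of the Fourier transform to spheres}, Bull. London Math. Soc. 21 (1989), 394--398.
\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007), 5257--5282.
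\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.
\bibitem{CGL} Y. Cho, Z. Guo and S. Lee, \emph{A Sobolev estimate for the adjoint restriction operator}, Math. Ann. 362 (2015), 799--815.
\bibitem{CL} Y. Cho and S. Lee, \emph{Strichartz estimates in spherical coordinates}, Indiana Univ. Math. J. 62 (2013), 991--1020.
\bibitem{Chung} P.-H. Chung, \emph{The sharp Fourier extension estimate for the sphere}, arXiv:2611.11060.
\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.
\bibitem{Fef} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970), 9--36.
\bibitem{Guo} Z. Guo, \emph{Sharp spherically averaged Strichartz estimates for the Schr\"odinger equation}, Nonlinearity 29 (2016), 1668--1686.
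\bibitem{GW} Z. Guo and Y. Wang, \emph{Improved Strichartz estimates for a class of dispersive equations in the radial case and their applications to nonlinear Schr\"odinger and wave equations}, J. Anal. Math. 124 (2014), 1--38.
\bibitem{Keich} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999), 213--221.
\bibitem{MZZ} C. Miao, J. Zhang and J. Zheng, \emph{Linear adjoint restriction estimates for paraboloid}, arXiv:1507.06100.
\bibitem{OAI} OpenAI, \emph{Local smoothing for the Euclidean wave equation}, preprint, October 25, 2026, github.com/openai/math.
\bibitem{Sch} R. Schippa, \emph{Sharp Strichartz estimates in spherical coordinates}, arXiv:1612.02594.
\bibitem{Shao} S. Shao, \emph{Sharp linear and bilinear restriction estimates for paraboloids in the cylindrically symmetric case}, Rev. Mat. Iberoam. 25 (2009), 1127--1168.
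\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Str} R. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.
\bibitem{Tao} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003), 1359--1384.
\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.
\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.
\bibitem{XW1} X. Wang, \emph{Restriction estimates using multilinear Kakeya}, arXiv:2610.17752.
\bibitem{XW2} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.
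\bibitem{Zyg} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.
\end{thebibliography}
\end{document}
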